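# Period doubling in the random-field kicked Ising chain vanishes as the pulses become perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khemani, Moessner and Sondhi argued, from small-system numerics and an effective Hamiltonian, that three kicked Ising models of Yao *et al.* are not many-body localized time crystals. We prove statements about two of these models that hold at infinite size and infinite time. In the short-range model with uniform couplings, the period-doubling amplitude equals one at pulse error $\epsilon=0$, yet tends to *zero* as $\epsilon\to0$. Its disorder average is at most $[\ln(1/\epsilon)]^{-\gamma+o(1)}$, with $\gamma=(3-\sqrt7)/2$. Long-range order in the eigenstates obeys the same bound. Both still vanish if bond disorder much smaller than $\epsilon$ is added. In the power-law model, exponentially localized l-bits are absent at every nonzero coupling and every pulse error with $\sin2\epsilon\ne0$. The third model, with 20% bond disorder, is not settled here.

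---

A many-body localized discrete time crystal (MBL DTC) responds to a periodic drive with permanent oscillations at twice the period, starting from generic states [1–3]. The usual argument for this phase begins with perfect spin flips and holds that a small pulse error only dresses the spins slightly. Khemani, Moessner and Sondhi (KMS) [4] argued that the models of Yao *et al.* [5,6] do not realize the phase at the quoted parameters. They noted that their simulations are unreliable at small pulse error, and their treatment of large systems is heuristic. We show that in the original model the order is lost precisely at small pulse error, where it ought to be strongest.

**0. Models:** Write $X_i,Y_i,Z_i$ for the Pauli operators. All three models have the Floquet unitary

$$U=e^{-i\left(\sum_{i<k}J_{ik}Z_iZ_k+\sum_iB_iZ_i\right)}\,e^{-i(\frac\pi2-\epsilon)\sum_iX_i},\tag{1}$$

with $\epsilon>0$ and independent fields $B_i$, uniform on $[0,\pi]$ or $[0,2\pi]$. The *original* model [5] has a uniform nearest-neighbor coupling $J$. The *revised* model [6] draws this coupling from $[J-\delta J,J+\delta J]$. The *long-range* model, motivated by trapped ions [7], is taken here to have $J_{ik}=J_{|i-k|}$, with $r^\alpha J_r\to J_\infty\neq0$ and $\alpha>1$.

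For the short-range case we allow any couplings

$$J_{ik}=J\delta_{|i-k|,1}+J'_{ik},\qquad \sup_i\sum_k|J'_{ik}|\le\Delta .$$

We assume $\sin4J\ne0$. The small parameter is

$$\eta=\frac{\epsilon}{|\sin4J|}+\frac{\Delta}{\epsilon}.\tag{2}$$

The original model has $\Delta=0$, and the revised model has $\Delta=2\delta J$.

Let $\langle O,O'\rangle$ be the normalized trace of $O^\dagger O'$, with associated norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|$. Write $O(t)=U^{-t}OU^t$. On the infinite chain, such conjugations are understood as automorphisms. For $|z|=1$ define

$$\overline O_{z,T}=\frac1T\sum_{t=0}^{T-1}z^{-t}O(t),\qquad \mathcal A_{z,T}(O)=\|\overline O_{z,T}\|_2^2 .\tag{3}$$

By the mean ergodic theorem, $\mathcal A_{z,\infty}(O)$ is the long-time average of $z^{-t}\langle O,O(t)\rangle$. In particular, $\mathcal A=\mathcal A_{-1,\infty}(Z_0)$, evaluated on the infinite chain, is the infinite-temperature period-doubling amplitude. Disorder averages are denoted by $\mathbb E$.

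**1. Comment on earlier work:** Refs. [4,8,9] argue that disorder in the $B_i$ cannot stabilize an MBL DTC, because the pulses nearly echo it out. In their reply to KMS, Yao *et al.* [10] defend the revised model and argue for a DTC at $\epsilon\lesssim\delta J$. Both positions rest on numerics and perturbative reasoning. We know of no earlier rigorous bound showing that $\mathcal A$ is small in these models.

The echo alone does not give such a bound. It leaves a transverse field $\epsilon|\cos B_i|$ [4], whose relative disorder is of order one. Domain walls, which melt the order in a clean chain [11], are therefore Anderson localized at leading order. What we use is that their disorder is purely off-diagonal, so they form resonant pairs on all scales.

This is the random-singlet structure of Refs. [12–14]. The statistics of the pairs that cross a given point were found in Refs. [15,16] and proved, in the language of Sinai diffusion, by Cheliotis [17]. They also govern moments of the entanglement spectrum [18], and our exponent comes from them. The new step is to turn these pairs into a bound on the full interacting dynamics at all later times.

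**2. Loss of period doubling at small pulse error:** For an integer $\ell\ge1$, let $\mathcal O_\ell$ be the set of operators with $\|O\|_2=1$ that act trivially on the sites $\ell<|i|\le\ln^3(1/\eta)$ and anticommute with

$$\prod_{|i|\le\ell}(\cos B_i\,X_i+\sin B_i\,Y_i).$$

It contains $Z_0$, and also $Z_0Z_j$ for $|j|>\ln^3(1/\eta)\ge\ell$.

**Theorem 1.** *Let $0<\gamma'<\gamma=(3-\sqrt7)/2\approx0.177$. There is a constant $c$, depending only on $\gamma'$, with the following property. If $\eta\le1/2$ and the chain, finite or infinite, contains all sites $|i|\le\ln^3(1/\eta)$, then*

$$\mathbb E\ \sup_{T\ge1/(\epsilon\eta)}\ \sup_{|z|=1}\ \sup_{O\in\mathcal O_\ell}\mathcal A_{z,T}(O)\le c\left(\frac{\sqrt\ell}{\ln(1/\eta)}\right)^{\gamma'}.\tag{4}$$

The bound is independent of the length $L$ and of the boundary conditions, whose role was disputed in Refs. [4,10]. It holds for either order of the limits $L,T\to\infty$. It has the following consequences.

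- *Amplitude.* In the original model $\mathcal A=1$ at $\epsilon=0$, while $\mathbb E\mathcal A\le c\,[\ln(|\sin4J|/\epsilon)]^{-\gamma'}$ for small $\epsilon>0$. The perfect-pulse limit is discontinuous at every $J\notin\frac\pi4\mathbb Z$.

- *Initial states.* The amplitude from a state $\psi$, averaged up to time $T$, is $a_\psi=\langle\psi|\overline{(Z_0)}_{-1,T}Z_0|\psi\rangle$. In any orthonormal basis, $2^{-L}\sum_\psi|a_\psi|^2\le\mathcal A_{-1,T}(Z_0)$. As $\eta\to0$, all but a vanishing fraction of the basis states lose their oscillation by time $1/(\epsilon\eta)$.

- *Eigenstate order.* For any orthonormal eigenbasis of $U$, $2^{-L}\sum_n\langle n|Z_0Z_j|n\rangle^2\le\mathcal A_{1,T}(Z_0Z_j)$. Thus the bulk Edwards–Anderson order parameter obeys (4) with $\ell=1$.

- *L-bits.* An MBL DTC has exponentially localized operators $\tau$, called l-bits, with $\tau(1)=-\tau$ [3]. Take the original model at almost any fixed $J$, and let $\ell=o(\ln^2(1/\epsilon))$. The largest weight that a normalized solution of $\tau(1)=-\tau$ can have on operators supported in $[-\ell,\ell]$ tends to zero in probability as $\epsilon\to0$. This is shown at the end of Sec. 4a.

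- *Bond disorder.* A mean amplitude of at least $a>0$ requires $\eta\ge\eta_0(a)>0$. For $\epsilon\le\eta_0|\sin4J|/2$, the revised model therefore needs $\delta J\ge\eta_0\epsilon/4$. This is a quantitative form of the requirement of Ising-even disorder proposed in Refs. [8,9].

**3. Absence of exponential l-bits in the long-range model:** For a set of sites $\Lambda$, let $\tau_\Lambda$ be the normalized partial trace of $\tau$ over the complement of $\Lambda$. The dependence of $\tau$ on site $k$ is measured by $\omega_k(\tau)=\|\tau-\tau_{\mathbb Z\setminus\{k\}}\|_2$.

**Theorem 2.** *Consider the long-range model on $\mathbb Z$ with $\sin2\epsilon\ne0$. For almost every realization of the fields, every $\tau$ with $\|\tau\|_2<\infty$ and $\tau(1)=\pm\tau$ is either a multiple of the identity or satisfies*

$$\liminf_{k\to\infty}k^\alpha\,\omega_k(\tau)>0 .$$

No parameter has to be small, so the theorem covers $\alpha=1.5$ and the couplings and pulse errors of Refs. [5,7]. It excludes even a single exponentially localized l-bit. It does not exclude l-bits with algebraic tails, which are what perturbation theory suggests for power-law models.

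**4. Why do the bounds survive at infinite size and time?** For Theorem 1, we find many finite times at which the evolved operators $O(t)$ are nearly orthogonal to each other. Any permanently oscillating component is shared by all of them, so it must be small. We therefore need to control the dynamics only for a finite time and in a finite window. Theorem 2 follows from an exact operator identity.

***4a. Short-range model—*** Put

$$\Gamma=\tfrac12\ln(1/\eta),\qquad R=\Gamma^3,\qquad \rho=\Gamma/\sqrt\ell .$$

Since $\mathcal A_{z,T}\le1$, we may assume that $\rho$, and hence $\Gamma$, is large. Constants $c$ may change from line to line and depend at most on $\gamma'$.

*Step 1: One period.* Let $P_x=\prod_iX_i$ and $G=e^{-i\sum_iB_iZ_i/2}$. Since $GP_x=P_xG^{-1}$, we have, up to a phase,

$$G^{-1}UG=U_0\,e^{-iH'}e^{i\epsilon K},$$

where

$$U_0=P_xe^{-iJ\sum_iZ_iZ_{i+1}},\qquad H'=\sum_{i<k}J'_{ik}Z_iZ_k,\qquad K=\sum_i(\cos B_i\,X_i-\sin B_i\,Y_i).$$

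We work in this frame, where the members of $\mathcal O_\ell$ anticommute with $\prod_{|i|\le\ell}X_i$. Let $\mathcal U$ and $\mathcal U_0$ be the one-period Heisenberg evolutions under $G^{-1}UG$ and $U_0$.

Split $X_i$ and $Y_i$ into three-site operators that change the number of domain walls by $0$ or $\pm2$. These are eigenoperators of $\mathcal U_0$. The eigenvalues are $1,e^{\mp4iJ}$ for $X_i$, and $-1,-e^{\mp4iJ}$ for $Y_i$. The invariant part of $K$ is therefore

$$K_0=\sum_i\cos B_i\;X_i\,\frac{1-Z_{i-1}Z_{i+1}}2 .$$

Every other eigenvalue is at distance at least $|\sin4J|$ from $1$. Dividing each remaining part by its eigenvalue minus one gives

$$K-K_0=\mathcal U_0S-S,$$

where $S$ is a sum of three-site terms of norm at most $c/|\sin4J|$. Terms at the ends of the chain play no role below.

Let $C$ be supported in $|i|\le R+2$. Put $C'=\mathcal U_0C$, and define the first-order dressing $\widehat C=C+i\epsilon[S,C]$, as in prethermal expansions [19]. On operators supported on $O(R)$ sites, commutation with $K$, $S$ and $H'$ multiplies the norm by at most $cR$, $cR/|\sin4J|$ and $cR\Delta$, respectively. Also $R\eta\le1$. Dropping $H'$ first and then expanding the kick gives

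$$\begin{aligned}\mathcal U\widehat C&=C'+i\epsilon[\mathcal U_0S-K,C']+O(R^2\epsilon\eta\|C\|)\\&=\big(C'-i\epsilon[K_0,C']\big)^{\wedge}+O(R^2\epsilon\eta\|C\|).\end{aligned}\tag{5}$$

The errors are in operator norm, and we used $\epsilon\eta=\epsilon^2/|\sin4J|+\Delta$.

*Step 2: Domain walls.* With strings starting at site $-\lfloor2R\rfloor$, define Majorana operators and fermions by

$$a_i=\Big(\prod_{k\le i}X_k\Big)Z_{i+1},\qquad b_i=\Big(\prod_{k<i}X_k\Big)Y_i,\qquad d_i=\frac{a_i+ib_i}2 .$$

Direct multiplication gives

$$d_i^\dagger d_i=\frac{1-Z_iZ_{i+1}}2,\qquad d_{i-1}^\dagger d_i+d_i^\dagger d_{i-1}=X_i\frac{1-Z_{i-1}Z_{i+1}}2 .$$

So $K_0$ is a hopping Hamiltonian with matrix $h_{i-1,i}=h_{i,i-1}=\cos B_i$.

Let $\phi(f)=\sum_i(f_id_i^\dagger+\bar f_id_i)$, which satisfies $\phi(f)^2=\|f\|^2$. If $f$ and $w$ are supported in $[-R,R]$, the strings cancel in $\phi(f)\phi(w)$, so (5) applies to this product. Moreover,

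$$\begin{aligned}\mathcal U_0\big(\phi(f)\phi(w)\big)&=\phi(e^{-2iJ}f)\,\phi(e^{-2iJ}w),\\-i[K_0,\phi(f)\phi(w)]&=\phi(-ihf)\phi(w)+\phi(f)\phi(-ihw).\end{aligned}\tag{6}$$

Call a vector *left* if it is supported in $[-R,-\ell-2]$, and *right* if it is supported in $[\ell+2,R]$. Every $O\in\mathcal O_\ell$ commutes with $\phi(f)$ for left $f$. Because of the string, it anticommutes with $\phi(f)$ for right $f$.

*Step 3: Each resonance halves the bound.* Let $\delta>0$ be small. A *resonance at energy $E$* consists of real vectors $u,v,w$ supported in $[-R,R]$ such that:

1. $w$ is a left unit vector, $u$ is within $\delta$ of a left unit vector $u^0$, and $v$ is within $\delta$ of a right unit vector $v^0$.
2. $\|hu-Ev\|$, $\|hv-Eu\|$ and $\|hw\|$ are at most $\delta E$.
3. $R^2\eta/\delta\le E\le\delta$.

The pair $u,v$ describes a domain wall tunneling across the origin. The static mode $w$ serves only to cancel the string.

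**Lemma 1.** *Given a resonance at energy $E$, every $O\in\mathcal O_\ell$ and every integer $0\le t\le\pi/(\epsilon E)$ satisfy*

$$|\langle O,O(t)\rangle|\le|\cos(\epsilon Et)|+c\delta .$$

*Proof.* Set

$$f_t=\cos(\epsilon Et)\,u-i\sin(\epsilon Et)\,v,\qquad C_t=\phi(e^{-2iJt}f_t)\,\phi(e^{-2iJt}w).$$

Conditions 2 and 3 give $\|f_{t+1}-f_t+i\epsilon hf_t\|\le c\epsilon E\delta$. Equations (5) and (6) then give

$$\|\mathcal U\widehat C_t-\widehat C_{t+1}\|\le c\epsilon E\delta .$$

Since $\mathcal U$ is an isometry, these errors add to at most $c\delta$. Removing the dressing costs $cR\eta\le c\delta$.

Let $M=\mathcal U^t\big(\phi(u^0)\phi(w)\big)$. This operator is unitary and commutes with $O(t)$. Replacing $u,v$ by $u^0,v^0$ in the preceding estimate, we find

$$\|M-\cos(\epsilon Et)\,C^{\rm L}-\sin(\epsilon Et)\,C^{\rm R}\|\le c\delta ,$$

where $C^{\rm L}$ is a unitary commuting with $O$ and $C^{\rm R}$ is a unitary anticommuting with $O$. Hence

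$$2|\langle O,O(t)\rangle|=|\langle O+M^\dagger OM,\,O(t)\rangle|\le\|MO+OM\|_2\le2|\cos(\epsilon Et)|+c\delta .\qquad\square$$

**Lemma 2.** *Suppose there are resonances at energies $E_1,\dots,E_N$ with $E_{n+1}\le\delta E_n$. Then $\mathcal A_{z,T}(O)\le2^{-N}+c\delta$ for all $O\in\mathcal O_\ell$, $|z|=1$ and $T\ge1/(\epsilon\eta)$.*

*Proof.* The case $N=0$ is trivial. Otherwise let $T_n=\lceil\pi/(2\epsilon E_n)\rceil$, and for $s\in\{0,1\}^N$ let $t_s=\sum_ns_nT_n$.

If $n$ is the largest index at which $s$ and $s'$ differ, the separation of energies gives

$$\epsilon E_n|t_s-t_{s'}|=\pi/2+O(\delta).$$

By Lemma 1, $|\langle O(t_s),O(t_{s'})\rangle|\le c\delta$. Therefore

$$\widetilde O=2^{-N}\sum_sz^{-t_s}O(t_s)\quad\text{satisfies}\quad\|\widetilde O\|_2^2\le2^{-N}+c\delta .$$

The time average (3) is a contraction. The averages of $O$ and $\widetilde O$ differ in norm by at most $2\max_st_s/T\le c\eta/E_N\le c\delta$. $\square$

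*Step 4: Constructing resonances.* Define a landscape by $V_0=0$ and

$$V_i-V_{i-1}=(-1)^i\ln|\cos B_i| .$$

Its two-step increments are independent, identically distributed and symmetric, and they have an exponential moment. For such increments, the Komlós–Major–Tusnády theorem [20] couples the first $n$ partial sums to a Brownian motion, so that the maximal discrepancy exceeds $c\ln n+x$ with probability at most $ce^{-x/c}$.

Apply this on both sides of the origin. Union bounds control the single increments and the Brownian oscillations over unit intervals. We obtain a two-sided Brownian motion $W$ such that, with probability at least $1-c/R$,

$$|V_i-W(x)|\le c\ln R\qquad\text{for }|i|\le R+1,\ |x-i|\le2 .\tag{7}$$

Let $W_\pm(x)=W(\pm x)$ for $x\ge0$. Let $\theta_\pm(g)$ be the first point at which the range of $W_\pm$, its maximum minus its minimum, equals $g$. Let $q_\pm(g)$ be the maximum up to that point.

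A level $g$ is a *crossing* if $q_+(g)=q_-(g)$ and the two paths end at opposite edges of their common band. Fix $0<\kappa<1/3$. A crossing is *good* if each path stays within $g/3$ of $W_\pm(\theta_\pm(g))$ between $\theta_\pm((1-\kappa)g)$ and $\theta_\pm((1+\kappa)g)$. The next crossing then lies above $(1+\kappa)g$.

Fix $0<\beta<1$ and set

$$\Gamma_0=\sqrt\ell\,\rho^\beta\ge\Gamma^\beta,\qquad\delta=e^{-\kappa\Gamma_0/4}.$$

Besides (7), we impose three conditions:

- (a) $\theta_\pm(2\Gamma)\le R/2$.
- (b) Some interval in $[-R,-R/2]$ has $W$ at both endpoints at least $2\Gamma$ above its minimum on that interval.
- (c) $|W|\le\kappa\Gamma_0/2$ on $[-\ell-2,\ell+2]$.

Division into independent blocks of length $\Gamma^2$ shows that (a) and (b) fail with probability at most $ce^{-\Gamma/c}$. Condition (c) fails with probability at most $ce^{-\rho^{2\beta}/c}$. All four conditions thus hold with probability at least $1-c/\rho$.

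The next construction follows the zero-mode picture of Ref. [13].

**Lemma 3.** *Under (7) and (a)–(c), for large $\rho$, each good crossing $g\in[\Gamma_0,\Gamma]$ yields a resonance at an energy $E=R^{O(1)}e^{-g}$.*

*Proof.* Let $j$ denote even sites and $k$ odd sites. For neighbors, $|h_{jk}|=e^{V_j-V_k}$. This relation is unchanged if we exchange the sublattices and replace $V$ by $-V$. So we may assume that $W_+$ ends at the bottom of the common band $[p,q]$, where $q-p=g$.

Changing the signs of basis vectors, we may take $h_{k,k\pm1}=\mp e^{V_{k\pm1}-V_k}$. For functions $\chi$ on even sites and $\chi'$ on odd sites,

$$\big(h\,e^{-V}\chi\big)_k=e^{-V_k}(\chi_{k-1}-\chi_{k+1}),\qquad\big(h\,e^{V}\chi'\big)_j=e^{V_j}(\chi'_{j+1}-\chi'_{j-1}).\tag{8}$$

Put $m=\kappa g$, $x_{1,2}=\theta_+(g\mp m)$ and $y_{1,2}=-\theta_-(g\mp m)$. Goodness implies the following.

- On $[0,x_1]$, $W$ has minimum $p+m$ and maximum $q$.
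- On $[x_1,x_2]$, $W\le p+g/3$, and $W(x_2)=p-m$.
- On $[y_1,0]$, $W$ has minimum $p$ and maximum $q-m$.
- On $[y_2,y_1]$, $W\ge q-g/3$, and $W(y_2)=q+m$.

In particular $p\le-m$ and $q\ge m$. Let $I_{\rm L}=[y_1,-\ell-2]$ and $I_{\rm R}=[\ell+2,x_1]$. By (c), the minimum $p$ is attained in $I_{\rm L}$, the maximum $q$ is attained in $I_{\rm R}$, and

$$W\ge p+\tfrac m2\ \text{ on }[y_2,x_1]\setminus I_{\rm L},\qquad W\le q-\tfrac m2\ \text{ on }[y_1,x_2]\setminus I_{\rm R}.\tag{9}$$

Define unit vectors $u^0_j=e^{-V_j}/\mathcal N_{\rm L}$ on the even sites of $I_{\rm L}$, and $v^0_k=e^{V_k}/\mathcal N_{\rm R}$ on the odd sites of $I_{\rm R}$. By (7), $\mathcal N_{\rm L}=R^{O(1)}e^{-p}$ and $\mathcal N_{\rm R}=R^{O(1)}e^{q}$. Set $E=1/(\mathcal N_{\rm L}\mathcal N_{\rm R})$ and

$$u_j=\frac{e^{-V_j}}{\mathcal N_{\rm L}}\,\mathbf 1_{j\ge y_2}\sum_{k>j}(v^0_k)^2,\qquad v_k=\frac{e^{V_k}}{\mathcal N_{\rm R}}\,\mathbf 1_{k\le x_2}\sum_{j<k}(u^0_j)^2 .$$

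Then $u=u^0$ on $I_{\rm L}$ and $v=v^0$ on $I_{\rm R}$. By (9),

$$\|u-u^0\|,\ \|v-v^0\|\le R^{O(1)}e^{-m/2}\le\delta/2 .$$

By (8), $hu=Ev^0$ exactly, except at one site next to $y_2$. Likewise $hv=Eu^0$, except at one site next to $x_2$. The values of $W(y_2)$ and $W(x_2)$ show that both exceptional entries have size at most $R^{O(1)}e^{-m}E\le\delta E/2$.

Finally, let $w$ be the normalized restriction of $e^{-V}$ to the even sites of the interval in (b). By (8), $\|hw\|\le R^{O(1)}e^{-2\Gamma}\le\delta E$. Condition 3 follows from $\eta=e^{-2\Gamma}$ and $\Gamma_0\le g\le\Gamma$. $\square$

*Step 5: Counting good crossings.*

**Lemma 4.** *For each $0<\lambda<\gamma$ there are $\kappa\in(0,1/3)$ and $c_\lambda$ such that the number $N$ of good crossings in $[\Gamma_0,\Gamma]$ satisfies $\mathbb E\,2^{-N}\le c_\lambda(\Gamma_0/\Gamma)^\lambda$.*

*Proof.* The waiting-time law (10) below is that of Refs. [15–17]. We rederive it in a form that also tracks goodness.

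Let $\sigma_\pm(g)$ be $1$ or $0$ according as $W_\pm(\theta_\pm(g))$ is at the top or the bottom of its range. By the gambler's ruin formula, a path at one edge extends its range from $g$ to $g'$ before touching the other edge with probability $g/g'$. Thus $\sigma_+$ and $\sigma_-$ flip at the points of independent Poisson processes of intensity $dg/g$ (see also Ref. [21]). The difference $D=q_+-q_-$ obeys $D'=\sigma_+-\sigma_-$.

At fixed $g$, the same formula shows that $q_\pm(g)$ are independent and uniform on $[0,g]$. So $D(g)$ has either sign with probability $1/2$. By ergodicity of Brownian scaling, $D$ has zeros at arbitrarily large levels.

Let $g_0$ be the first zero above $\Gamma_0$. It is reached with nonzero slope, so it is a crossing. Given $W_-$, the point $\theta_+(g_0)$ is a stopping time for $W_+$, and vice versa. The two continuations are therefore independent Brownian motions, independent of the past. Repeating this argument gives successive crossings $g_0<g_1<\cdots$.

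Call the pair of path segments between levels $g_n$ and $g_{n+1}$ a *cycle*. After rescaling, and exchanging the two sides if needed, the cycles are independent and identically distributed. Let $\mu_n=\ln(g_{n+1}/g_n)$.

To find the law of $\mu$, start at a crossing at level $1$. For $0<x<g-1$, the path at the top raises its maximum by at least $x$ before level $g$ with probability $(g-x)/g$. For the path at the bottom, this probability is $(g-x-1)/g$. Independence gives

$$F(g):=\mathbb E|D(g)|=\int_0^{g-1}\frac{(g-x)(x+1)+x(g-x-1)}{g^2}\,dx=\frac{g-g^{-2}}3 .$$

The slope of $|D|$ starts at $1$ and jumps by $+2$ at each later crossing. The Poisson flips give it a mean drift of $-2/g$ times its value. If $n(g)$ counts the crossings in $(1,g]$, then

$$F'(g)=1+2\,\mathbb En(g)-2\int_1^gF'(x)\frac{dx}x .$$

Hence $\mathbb En(g)=\frac13\ln g-\frac19(1-g^{-3})$.

In the variable $y=\ln g$, the renewal density is $(1-e^{-3y})/3$, with Laplace transform $1/[s(s+3)]$. The renewal equation gives $\mathbb Ee^{-s\mu}=1/(1+3s+s^2)$. Therefore

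$$\mathbb Ee^{\lambda\mu}=\frac1{1-3\lambda+\lambda^2}\qquad\text{for }\lambda<\frac{3-\sqrt5}2 .\tag{10}$$

In this range, the right side is below $2$ exactly when $\lambda<\gamma$.

By scaling, the law of $\ln(g_0/\Gamma_0)$ does not depend on $\Gamma_0$. The renewal theorem then identifies its density as $\mathbb P(\mu>y)/\mathbb E\mu$. In particular, $\mathbb E(g_0/\Gamma_0)^\lambda$ is a finite constant.

Call cycle $n$ *clean* if $(1+\kappa)g_n<(1-\kappa)g_{n+1}$ and it satisfies the parts of the goodness conditions for $g_n$ and $g_{n+1}$ that lie inside it. The functions $\theta_\pm$ are left-continuous. They are also right-continuous at $g_n$, because a fresh Brownian motion leaves the band immediately. By path continuity, a cycle is almost surely clean for all sufficiently small $\kappa$.

Put $\xi_n=1/2$ for a clean cycle and $\xi_n=2$ otherwise. By (10) and dominated convergence, we can fix $\kappa$ so that $\mathbb E[\xi_ne^{\lambda\mu_n}]\le1$. Then

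$$(g_r/\Gamma_0)^\lambda\prod_{n<r}\xi_n,\qquad r=0,1,\dots,$$

is a nonnegative supermartingale.

Let $\nu$ be the first index with $g_\nu>\Gamma$, and let $b$ count the unclean cycles with $n<\nu$. A crossing between two clean cycles is good, so $N\ge\nu-1-2b$. Thus $2^{-N}\le2\prod_{n<\nu}\xi_n$. Optional stopping at $\nu$ proves the lemma. $\square$

*Proof of Theorem 1.* Choose $\lambda<\gamma$ and $\beta>0$ with $(1-\beta)\lambda\ge\gamma'$, and take $\kappa$ from Lemma 4. Good crossings above $\Gamma_0$ are separated by at least $\kappa\Gamma_0$. The energies in Lemma 3 therefore satisfy

$$E_{n+1}/E_n\le R^{O(1)}e^{-\kappa\Gamma_0}\le\delta .$$

By Lemmas 2 and 4, the left side of (4) is at most

$$\mathbb E\,2^{-N}+c\delta+c/\rho\le c\,\rho^{-(1-\beta)\lambda}.\qquad\square$$

*Proof of the statement on l-bits.* Let $\Delta=0$, $\tau(1)=-\tau$ and $\|\tau\|_2=1$. We must bound $|\langle O,\tau\rangle|$ for normalized $O$ supported in $[-\ell,\ell]$. It suffices to treat $O$ odd or even under $P_x$.

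For odd $O$, we have $|\langle O,\tau\rangle|^2\le\mathcal A_{-1,\infty}(O)$, and Theorem 1 applies.

An even $O$ splits into orthogonal eigenoperators of $\mathcal U_0$ with eigenvalues $e^{4irJ}$, $|r|\le\ell+1$. For almost every $J$, $|1+e^{4irJ}|\ge c_J\ell^{-2}$ for all these $r$, with $c_J>0$. So $O=O'+\mathcal U_0O'$, where $O'$ is supported in $[-\ell-1,\ell+1]$ and $\|O'\|_2\le\ell^2/c_J$. Since $O'+\mathcal UO'$ is orthogonal to $\tau$,

$$|\langle O,\tau\rangle|\le\|(\mathcal U-\mathcal U_0)O'\|_2\le c\,\epsilon\ell^3/c_J\longrightarrow0 .\qquad\square$$

***4b. Long-range model—*** We prove Theorem 2. Suppose $\tau(1)=\pm\tau$ and $\liminf_kk^\alpha\omega_k=0$.

Write $U=e^{-iH_Z}Q$, where $Q$ is the kick, and let $\mathcal ZO=e^{iH_Z}Oe^{-iH_Z}$. Then

$$\tau':=\mathcal Z\tau=\pm Q\tau Q^\dagger .$$

Since $Q$ is a product of single-site rotations, $\tau$ and $\tau'$ have the same $\omega_k$.

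Let $\mathcal X_k$ be conjugation by $X_k$. It moves each of $\tau,\tau'$ by at most $2\omega_k$. The map

$$\mathcal G_k=\mathcal Z^{-1}\mathcal X_k\mathcal Z\mathcal X_k=\mathcal X_k\mathcal Z\mathcal X_k\mathcal Z^{-1}$$

is conjugation by $e^{-2iZ_k(B_k+\Phi_k)}$, with $\Phi_k=\sum_{i\ne k}J_{ik}Z_i$. The first expression shows that it moves $\tau$ by at most $4\omega_k$, and the second shows the same for $\tau'$.

Replacing $\tau$ by $\tau_{\mathbb Z\setminus\{k\}}$ costs another $2\omega_k$. In the two blocks $Z_k=\pm1$, the map $\mathcal G_k$ then acts as conjugation by $e^{\mp2i\Phi_k}$. This is a product of single-site rotations, so it commutes with partial traces. For any finite set $\Lambda$ not containing $k$, we obtain

$$\Big\|\big[e^{2i\sum_{i\in\Lambda}J_{ik}Z_i},\,\tau_\Lambda\big]\Big\|_2\le6\omega_k ,$$

and the same holds for $\tau'_\Lambda$.

Multiply by $k^\alpha$ and let $k\to\infty$ along a sequence with $k^\alpha\omega_k\to0$. Since $k^\alpha J_{ik}\to J_\infty\ne0$, both $\tau_\Lambda$ and $Q\tau_\Lambda Q^\dagger$ commute with $\sum_{i\in\Lambda}Z_i$. As $\sin2\epsilon\neq0$, this means that $\tau_\Lambda$ commutes with the total spin along two nonparallel axes. Since $\Lambda$ was arbitrary, $\tau$ is invariant under all global spin rotations. In particular, $\mathcal Z\tau=\pm\tau$.

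Now expand $\tau=\sum_If_I\prod_{i\in I}X_i$ over finite sets $I$, where each $f_I$ is a square-integrable function of the $Z$ configuration. The map $\mathcal Z$ multiplies $f_I$ by

$$\exp\Big[2i\sum_{i\in I}Z_i\Big(B_i+\sum_{k\notin I}J_{ik}Z_k\Big)\Big].$$

For nonempty $I$ and a fixed configuration, this phase differs from $\pm1$ for almost every choice of fields. By Fubini's theorem, for almost every choice of fields it differs from $\pm1$ for all nonempty $I$ and almost every configuration. The exceptional set of fields does not depend on $\tau$.

Hence $f_I=0$ for $I\ne\emptyset$, and $\tau$ commutes with every $Z_i$. By rotation invariance it also commutes with every $X_i$, so it is a multiple of the identity. $\square$

**5. Summary:** In the original short-range model, the period-doubling amplitude and the eigenstate order tend to zero as the pulses become perfect. For almost every $J$, any l-bit must spread over a length at least of order $\ln^2(1/\epsilon)$. The solvable point $\epsilon=0$ therefore does not extend to an MBL DTC of weakly dressed spins. In the long-range model, exponentially localized l-bits do not exist. These conclusions need no finite-size extrapolation and no assumption about avalanches.

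They fall short of the claim in Ref. [4] that all three models are thermal. Theorem 1 does not show that $\mathcal A$ is exactly zero at fixed $\epsilon$. Its constant has not been evaluated, so it gives no numerical bound at $\epsilon=0.05$. For $\delta J=0.2J$ one has $\eta>0.6$ at every $\epsilon$, so the disagreement between Refs. [4] and [10] over the revised model remains open. Theorem 2 leaves open localization with algebraic tails.
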